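\documentclass{amsart}
\usepackage{amssymb,amscd}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fv}{\mathfrak{v}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\ldef}{def}
\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\fmod}{\mathsf{mod}}
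\newcommand{\Pre}{\mathsf{Pr}}
\newcommand{\PMod}{\mathsf{PreMod}}
\newcommand{\Ind}{\mathsf{Ind}}
\newcommand{\Fp}{\mathsf{Fp}}
\newcommand{\Inj}{\mathsf{Inj}}

\title[Flat deformations of abelian categories]{An elementary approach to flat deformations of abelian categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper we give a short proof of the theorem of Lowen and Van den Bergh
that a flat nilpotent deformation of an abelian category inherits essential
smallness, enough injectives, the Grothendieck property and local coherence.
The proof rests on one covering lemma, which produces both the injectives and
the generators of the deformation. We then rederive their equivalences between
deformation problems.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this paper we give an elementary proof of the basic structure theorem in the
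deformation theory of abelian categories, due to Lowen and Van den Bergh
\cite{LV}. Their theory extends Gerstenhaber's deformation theory of algebras
\cite{Ge} to the categories which replace schemes in non-commutative geometry.
A deformation is a priori only an abelian category. To work with it one has to
know that it possesses injectives, colimits or generators when the original
category does.

Throughout, $R$ is a commutative coherent ring, $I\subset R$ is a finitely
generated nilpotent ideal and $S=R/I$. For an $R$-linear abelian category $\cC$
we write $\cC_S$ for the full subcategory of objects killed by $I$. A
\emph{flat deformation} of an $S$-linear abelian category $\cD$ is an $R$-linear
abelian category $\cC$, flat in the sense of Definition \ref{def:flat},
together with an $S$-linear equivalence $\cD\simeq\cC_S$.

\begin{theorem}[{\cite[6.9, 6.16, 6.29, 6.36]{LV}}]\label{thm:main}
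Let $\cC$ be a flat deformation of $\cD$. Each of the following properties
passes from $\cD$ to $\cC$:
\begin{enumerate}
\item having small $\Hom$-sets, and being essentially small;
\item having enough injectives;
\item being a Grothendieck category;
\item being a locally coherent Grothendieck category.
\end{enumerate}
\end{theorem}

In \cite{LV}, part (2) is deduced from an obstruction theory for objects, which
is established separately in \cite{Lo} by lifting complexes up to homotopy. It
also uses change of rings spectral sequences, constructed with ind-objects in a
larger universe. Part (3) needs in addition derived colimits, the
Gabriel--Popescu theorem and cardinality estimates for objects. Part (4) needs
fp-injectives and the commutation of $\Ext$ with filtered colimits. We know of
no other proof: \cite{DLL,GLV} quote the result, and the analogue for
t-structures in \cite{GLSV} is modelled on \cite{LV}.

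Our proof, which is complete at the end of \S\ref{sec:pres}, uses none of these
tools. One may assume $I^2=0$. A flat lift $P$ of an object $G\in\cD$ would
satisfy
\[
IP\cong I\otimes_R G\qquad\text{and}\qquad P/IP\cong G.
\]
Such a lift need not exist. The point is that \emph{the first condition alone
can always be achieved} by an epimorphism $P\to G$, and that this follows
directly from the definition of flatness (Lemma \ref{lem:cover}). Pulling back
$P$ along a map to $P/IP$ then gives the following.
\begin{enumerate}
\item[(a)] Projectives of $\cD$ lift to projectives of $\cC$, and dually for
injectives.
\item[(b)] If $\cG$ generates $\cD$, then $\cC$ is generated by the extensions
\[
0\to I\otimes_R G\to Q\to H\to 0\qquad (G,H\in\cG).
\]
\end{enumerate}
Taking for $\cG$ a single generator, we obtain a small set of generators of
$\cC$. Taking the coherent objects, we obtain coherent generators. Coproducts
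are constructed by one more pullback, and filtered colimits are exact by the
four lemma.

The other principal results of \cite{LV} are equivalences between deformation
problems, which there also depend on \cite{Lo}. We prove them in
\S\ref{sec:equiv}. Write $\Def$ for flat abelian deformations and $\ldef$ for
flat deformations of linear categories. For flat $\cD$ and $\fb$ we obtain:
\begin{enumerate}
\item[(i)] $\Def_{\cD}\simeq\Def_{\Ind(\cD)}$ if $\cD$ is essentially small, and
$\Def_{\cD}\simeq\Def_{\Fp(\cD)}$ if $\cD$ is locally coherent;
\item[(ii)] $\ldef_{\fb}\simeq\Def_{\Mod(\fb)}$ if $\fb$ is essentially small;
\item[(iii)] $\Def_{\cD}\simeq\ldef_{\Inj(\cD)}$ if $\cD$ has enough injectives;
\item[(iv)] on a ringed space with an acyclic basis, the category of sheaves of
modules has the same deformations as that of presheaves on the basis.
\end{enumerate}

No result of \cite{LV} or \cite{Lo} is assumed, but several ideas come from
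\cite{LV}. These are the symmetric form of flatness, the reduction to $I^2=0$,
the testing of coproducts against injectives, and the overall plan of
\S\ref{sec:equiv}. The closest precursor of (b) is \cite[Lemma 6.23]{LV}, where
generators are built by two pullbacks. Our contribution is to insert Lemma
\ref{lem:cover} between them, so that the kernel of $Q\to H$ is known exactly.
The sequence \eqref{eq:alpha} and its use in Proposition \ref{prop:lift} adapt
Illusie's treatment of modules \cite[IV.3.1]{Il}; see \cite{Herr} for a local
approach to that case. Building projectives layer by layer as extensions is
also familiar from finite length categories, see e.g.\ \cite{BB}.

\section{Preliminaries}

\subsection{Linear abelian categories}
The word ``small'' refers to a fixed universe containing $R$. We write
$\otimes$ for $\otimes_R$ and $\fmod(R)$ for the abelian category of finitely
presented $R$-modules.

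Let $\cC$ be an $R$-linear abelian category. For $X\in\fmod(R)$, a finite
presentation of $X$ defines functors $X\otimes-$ and $\Hom_R(X,-)$ on $\cC$ with
\[
\cC(X\otimes M,N)=\Hom_R(X,\cC(M,N))=\cC(M,\Hom_R(X,N)).
\]
A resolution of $X$ by finite free modules defines objects $\Tor_i^R(X,M)$ and
$\Ext^i_R(X,M)$ of $\cC$, with long exact sequences in both variables. An
object $M$ is \emph{flat} if $-\otimes M$ is exact on $\fmod(R)$, and
\emph{coflat} if $\Hom_R(-,M)$ is. By $\Ext^i_{\cC}$ we mean Yoneda
$\Ext$-groups.

For a finitely generated ideal $J$, the multiplication $J\otimes M\to M$ has
kernel $\Tor_1^R(R/J,M)$, and its image is denoted by $JM$. Put
$M[J]=\Hom_R(R/J,M)\subset M$. The full subcategory $\cC_{R/J}$ of objects
killed by $J$ is closed under subquotients and finite sums. Its inclusion has
left adjoint $M\mapsto M/JM$ and right adjoint $M\mapsto M[J]$. In particular a
colimit in $\cC_{R/J}$ is also a colimit in $\cC$.

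As $I$ is nilpotent, $M=IM$ implies $M=0$. Hence a map which is an epimorphism
modulo $I$ is an epimorphism. We refer to both facts as Nakayama's lemma.

\subsection{Grothendieck categories}
A class $\cG$ of objects \emph{generates} an abelian category if every non-zero
map $L\to L'$ has non-zero composition with some $G\to L$, $G\in\cG$. A
\emph{Grothendieck category} is an abelian category with small $\Hom$-sets,
small coproducts, exact filtered colimits and a small generating set.

An object of such a category is \emph{finitely generated} if it is not a
directed sum of proper subobjects. This property is stable under quotients and
extensions. An object $A$ is \emph{finitely presented} if $\Hom(A,-)$ preserves
filtered colimits. It is \emph{coherent} if it is finitely generated and every
map from a finitely generated object to $A$ has finitely generated kernel. A
Grothendieck category $\cC$ is \emph{locally coherent} if its finitely
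presented objects generate it and form an abelian category $\Fp(\cC)$.

We use the following classical facts. The last two are needed only in
\S\ref{sec:equiv}.
\begin{enumerate}
\item[(G1)] A Grothendieck category has enough injectives
\cite[Th\'eor\`eme 1.10.1]{Gr}.
\item[(G2)] In a cocomplete abelian category, filtered colimits are exact if
and only if $N\cap\sum M_i=\sum (N\cap M_i)$ whenever $N$ is a subobject and
$(M_i)$ a directed family of subobjects of the same object \cite[V.1.1]{St}.
\item[(G3)] A Grothendieck category is locally coherent if and only if it is
generated by coherent objects. In that case the coherent objects are the
finitely presented ones, and they are closed under kernels and cokernels
\cite[\S2]{Ro}, \cite[\S1]{He}.
\item[(G4)] $\Fp$ and $\Ind$ are mutually inverse constructions between locally
coherent Grothendieck categories and essentially small abelian categories,
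compatibly with equivalences and natural isomorphisms \cite[\S2]{Ro}.
\item[(G5)] Let $\cS$ be a Serre subcategory of a Grothendieck category $\cC$,
closed under coproducts. Then $\cC/\cS$ is Grothendieck, and $\cC\to\cC/\cS$ is
exact, has kernel $\cS$ and has a fully faithful right adjoint. Conversely, an
exact functor $a$ on $\cC$ with a fully faithful right adjoint identifies its
target with $\cC/\ker a$ \cite[Chapitre III]{Ga}.
\end{enumerate}

\section{Flatness and base change}

In this section we recall the definition of flatness and show that it survives
reduction modulo an ideal. The statements are those of
\cite[3.1, 3.2, 4.8(5)]{LV}, in the form we need. Let $\cC$ be an $R$-linear
abelian category.

\begin{proposition}\label{prop:sym}
Let $X=F/Y$, where $Y$ is a finitely generated submodule of a finite free
$R$-module $F$. The following conditions are equivalent.
\begin{enumerate}
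\item Every $M\in\cC$ admits an epimorphism $M'\to M$ which induces zero on
$\Tor_1^R(X,-)$.
\item For every $R$-linear map $Y\to\cC(M,N)$ there are an epimorphism
$M'\to M$ and a monomorphism $N\to N'$ such that the induced map
$Y\to\cC(M',N')$ extends to $F$.
\item Every $N\in\cC$ admits a monomorphism $N\to N'$ which induces zero on
$\Ext^1_R(X,-)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Passing to $\cC^{\mathrm{op}}$ exchanges (1) and (3) and preserves (2), so we
only compare (1) and (2). A linear map $Y\to\cC(M,N)$ is the same as a map
$Y\otimes M\to N$. Condition (1) says that $Y\otimes M'\to Y\otimes M$ factors
through the image $Z$ of $Y\otimes M'$ in $F\otimes M'$. Given (1), we obtain
(2) by taking for $N'$ the pushout of $Z\to N$ along $Z\subset F\otimes M'$.
Given (2), we obtain (1) by applying it to the identity of $N=Y\otimes M$.
\end{proof}

\begin{definition}\label{def:flat}
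$\cC$ is \emph{flat} over $R$ if these conditions hold for all $X\in\fmod(R)$.
\end{definition}

Thus $\cC$ is flat if and only if $\cC^{\mathrm{op}}$ is. By (3), injective
objects of a flat category are coflat.

\begin{proposition}\label{prop:base}
If $\cC$ is flat over $R$ and $J$ is a finitely generated ideal, then
$\cC_{R/J}$ is flat over $R/J$.
\end{proposition}

\begin{proof}
We check (2). A finitely generated submodule of $F/JF$ has the form $Y/JF$ with
$Y$ finitely generated. Consider a linear map $Y/JF\to\cC(M,N)$ with
$M,N\in\cC_{R/J}$. Flatness of $\cC$ provides $M'$, $N'$ and an extension
$F\to\cC(M',N')$, which vanishes on $JF$. Its values are therefore killed by
$J$, so they lie in $\cC(M'/JM',N'[J])$. Finally $M'/JM'\to M$ is an
epimorphism and $N\to N'[J]$ is a monomorphism.
\end{proof}

\section{Properties preserved by flat deformations}\label{sec:pres}

In this section we prove Theorem \ref{thm:main}. Let $\cC$ be flat and
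$\cD=\cC_S$. By Proposition \ref{prop:base}, every step in the finite chain
\begin{equation}\label{eq:chain}
\cD=\cC_{R/I}\subset\cC_{R/I^2}\subset\dots\subset\cC
\end{equation}
is a flat deformation along an ideal of square zero. So \emph{throughout this
section we assume $I^2=0$}. Every $M\in\cC$ is then an extension of
$M/IM\in\cD$ by $IM\in\cD$.

\subsection{Size}
Let $0\to B\to M\to A\to0$ be exact with $A,B\in\cD$. The multiplication
$I\otimes M\to M$ factors through a map $I\otimes A\to B$, which vanishes
exactly when $M\in\cD$. This construction is natural in $A$ and $B$, hence
compatible with Baer sums. It gives an exact sequence
\begin{equation}\label{eq:alpha}
0\to\Ext^1_{\cD}(A,B)\to\Ext^1_{\cC}(A,B)\xrightarrow{\ \alpha\ }
\cD(I\otimes A,B).
\end{equation}

\begin{proposition}\label{prop:size}
If $\cD$ has small $\Hom$-sets, or is essentially small, then $\cC$ has the
same property.
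\end{proposition}

\begin{proof}
The first case follows from the exact sequence
\[
0\to\cD(M/IM,N[I])\to\cC(M,N)\to\cD(IM,N[I]).
\]
If $\cD$ is essentially small, the outer groups in \eqref{eq:alpha} are small,
and hence so is the middle one. Every object of $\cC$ is the middle term of one
of these extensions.
\end{proof}

\subsection{The covering lemma}
In the rest of this section flatness is used only through the following lemma,
applied to $\cC$ and to $\cC^{\mathrm{op}}$.

\begin{lemma}\label{lem:cover}
Let $M\to G$ be an epimorphism whose target and kernel lie in $\cD$. There are
an epimorphism $P\to M$ and an isomorphism $IP\cong I\otimes G$, under which
the multiplication $I\otimes P\to IP$ becomes the map
$I\otimes P\to I\otimes G$ induced by $P\to M\to G$.
\end{lemma}

\begin{proof}
Choose an epimorphism $q\colon M'\to M$ inducing zero on $\Tor_1^R(S,-)$. The
epimorphism $I\otimes M'\to I\otimes M\to I\otimes G$ then factors through an
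epimorphism
\[
\rho\colon IM'\to I\otimes G.
\]
Since $I$ kills the kernel of $M\to G$, the multiplication $I\otimes M\to M$
factors through a map $m\colon I\otimes G\to M$. We have $q|_{IM'}=m\rho$, as
the two sides agree after composition with $I\otimes M'\to IM'$. So $q$ factors
through $P=M'/\ker\rho$, and $\rho$ induces the required isomorphism from
$IP=IM'/\ker\rho$ to $I\otimes G$.
\end{proof}

\begin{proposition}\label{prop:gen}
If $\cG$ generates $\cD$, then $\cC$ is generated by the objects $Q$ which fit
in an exact sequence $0\to I\otimes G\to Q\to H\to0$ with $G,H\in\cG$.
\end{proposition}

\begin{proof}
Consider a non-zero map $L\to L'$ with image $N$. By Nakayama's lemma
$D=N/IN$ is non-zero. It suffices to find $Q\to L$ whose composition with the
epimorphism $L\to L/IL\to D$ is non-zero.

Choose $G\to L/IL$ with $G\in\cG$ and $G\to D$ non-zero. The pullback
$M=L\times_{L/IL}G$ is an extension of $G$ by $IL$. Let $P\to M$ be as in Lemma
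\ref{lem:cover}. As $P\to G$ is an epimorphism, the induced map $P/IP\to D$ is
non-zero. Choose $H\to P/IP$ with $H\in\cG$ and $H\to D$ non-zero. Then
$Q=P\times_{P/IP}H$ is an extension of $H$ by $IP\cong I\otimes G$. The
composition $Q\to P\to L\to D$ equals $Q\to H\to D$, so it is non-zero.
\end{proof}

\subsection{Categories with enough injectives}

\begin{proposition}\label{prop:proj}
For every projective $G\in\cD$ there is a projective $Q\in\cC$ with
$Q/IQ\cong G$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem:cover} with $M=G$. Choose a section of the epimorphism
$P/IP\to G$ and let $Q\subset P$ be the inverse image of its image. The map
$Q\to G$ is an epimorphism with kernel $IP$, and the multiplication of $Q$ is
the composition
\[
I\otimes Q\to I\otimes G\cong IP\subset Q.
\]
Hence $IQ=IP$ and $Q/IQ=G$. Since $I^2=0$, the first arrow is then an
isomorphism. Thus $\Tor_1^R(S,Q)=0$.

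Consequently an extension $0\to D\to N\to Q\to0$ with $D\in\cD$ gives an exact
sequence $0\to D\to N/IN\to G\to0$. The latter splits, and $N\to N/IN\to D$
splits the former. So $\Ext^1_{\cC}(Q,-)$ vanishes on $\cD$, and therefore on
all of $\cC$.
\end{proof}

\begin{theorem}\label{thm:inj}
If $\cD$ has enough projectives, or enough injectives, then $\cC$ has the same
property.
\end{theorem}

\begin{proof}
For $M\in\cC$ take an epimorphism $G\to M/IM$ with $G$ projective in $\cD$, and
let $Q$ be as in Proposition \ref{prop:proj}. The map $Q\to M/IM$ lifts to $M$,
and the lift is an epimorphism by Nakayama's lemma. For injectives, pass to
$\cC^{\mathrm{op}}$.
\end{proof}

\subsection{Grothendieck categories}

\begin{theorem}\label{thm:groth}
If $\cD$ is a Grothendieck category, then so is $\cC$.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:size}, (G1) and Theorem \ref{thm:inj}, $\cC$ has small
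$\Hom$-sets and enough injectives. In particular its $\Ext$-groups are small.
If $G$ is a generator of $\cD$, Proposition \ref{prop:gen} gives generators of
$\cC$ indexed by the small set $\Ext^1_{\cC}(G,I\otimes G)$.

\emph{Coproducts.} Let $(M_i)$ be a small family in $\cC$. Form
$B=\bigoplus IM_i$ and $A=\bigoplus M_i/IM_i$ in $\cD$; these are also
coproducts in $\cC$. Embed $B$ in an injective $E\in\cC$ and extend each
$IM_i\to E$ to $M_i$. The induced maps $M_i/IM_i\to E/B$ define a map
$A\to E/B$. With $M=E\times_{E/B}A$ we obtain morphisms of exact sequences
\[
\begin{CD}
0 @>>> IM_i @>>> M_i @>>> M_i/IM_i @>>> 0\\
@. @VVV @VVV @VVV\\
0 @>>> B @>>> M @>>> A @>>> 0.
\end{CD}
\]
By the five lemma, $\cC(M,N)\to\prod\cC(M_i,N)$ is bijective for injective $N$.
Both sides are left exact in $N$, so it is bijective for all $N$. Thus
$M=\bigoplus M_i$.

\emph{Filtered colimits.} Now let $(M_i)$ be a directed family of subobjects of
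an arbitrary object $M$, and put $B_i=M_i\cap IM$. The diagram
\[
\begin{CD}
@. \colim B_i @>>> \colim M_i @>>> \colim (M_i/B_i) @>>> 0\\
@. @VVV @VVV @VVV\\
0 @>>> IM @>>> M @>>> M/IM @>>> 0
\end{CD}
\]
has exact rows. The outer vertical maps are filtered colimits of monomorphisms
in $\cD$, hence monomorphisms. By the four lemma so is the middle one, that is,
$\colim M_i=\sum M_i$. For $N\subset M$, apply this also to the subobjects
$M_i/(N\cap M_i)$ of $M/N$. Their colimit is $(\sum M_i)/\sum(N\cap M_i)$, and
it embeds in $M/N$. This is the condition in (G2).
\end{proof}

\subsection{Locally coherent Grothendieck categories}

\begin{theorem}\label{thm:coh}
If $\cD$ is a locally coherent Grothendieck category, then so is $\cC$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:groth}, $\cC$ is Grothendieck. An object of $\cD$ has the
same subobjects in $\cD$ and in $\cC$, so finite generation means the same in
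both categories. Consider a map $f\colon N\to A$ in $\cC$ with $N$ finitely
generated.

Suppose that $A\in\Fp(\cD)$. Then $\ker f$ is an extension of
$\ker(N/IN\to A)$ by $IN$. The first object is finitely generated because $A$
is coherent in $\cD$, and the second because it is a quotient of a finite sum
of copies of $N$. So $A$ is coherent in $\cC$.

Suppose instead that $A'\subset A$ and $A/A'$ are coherent in $\cC$. Then
$N'=\ker(N\to A/A')$ is finitely generated, and hence so is
$\ker f=\ker(N'\to A')$. So $A$ is again coherent.

Now apply Proposition \ref{prop:gen} to $\cG=\Fp(\cD)$. For $G\in\cG$ the
object $I\otimes G$ is the cokernel of a map $G^s\to G^r$, so it lies in $\cG$.
Thus all the generators $Q$ are coherent, and we conclude by (G3).
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\section{Equivalences of deformation problems}\label{sec:equiv}

In this section we apply Theorem \ref{thm:main} to obtain the equivalences
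\cite[8.8, 8.14--8.18]{LV}. The ideal $I$ is again nilpotent of arbitrary order.

\subsection{The deformation groupoids}
The objects of $\Def_{\cD}(R)$ are the flat deformations of $\cD$. A linear
category is \emph{flat} if its $\Hom$-modules are. For a flat $S$-linear
category $\fv$, the objects of $\ldef_{\fv}(R)$ are the flat $R$-linear
categories $\fu$ with an $S$-linear equivalence $S\otimes\fu\to\fv$. In both
groupoids the morphisms are the isomorphism classes of $R$-linear equivalences
which respect the given equivalences up to isomorphism. Deformations are taken
in a sufficiently large universe. Its choice does not matter, by Theorem
\ref{thm:main}(1) in the abelian case, and by the next paragraph and the
$I$-adic filtration of $\Hom$-modules in the linear case.

A morphism of $\fu$ which is invertible modulo $I$ is invertible. Choosing for
each object of $\fv$ a preimage up to isomorphism, we may therefore assume that
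$\fu$ has the same objects as $\fv$ and that $S\otimes\fu=\fv$. Likewise, after
conjugating by lifts of isomorphisms of $\fv$, every morphism of
$\ldef_{\fv}(R)$ is represented by a \emph{strict} isomorphism, meaning one
which is the identity on objects and modulo $I$.

For a factorization $R\to R'\to S$ into surjections with finitely generated
kernels, base change is given by $\cC\mapsto\cC_{R'}$ and
$\fu\mapsto R'\otimes\fu$. The functors constructed below commute with it
canonically, by the arguments we give for $R'=S$. So our equivalences are
equivalences of pseudo functors in $R$.

\subsection{Ind-objects and finitely presented objects}

\begin{lemma}\label{lem:flatgen}
An $R$-linear Grothendieck category is flat as soon as condition (1) of
Proposition \ref{prop:sym} holds for all $X$ and all $M$ in a generating class.
In particular it is flat if it is generated by flat objects.
\end{lemma}

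\begin{proof}
The condition passes from $M$ to its quotients. It passes to coproducts because
these are exact and hence commute with $\Tor_1^R(X,-)$.
\end{proof}

\begin{theorem}\label{thm:ind}
For a flat locally coherent Grothendieck category $\cD$, the functor $\Fp$
gives an equivalence $\Def_{\cD}\simeq\Def_{\Fp(\cD)}$ with inverse $\Ind$.
For a flat essentially small abelian category $\cA$, the category $\Ind(\cA)$
is flat and $\Def_{\cA}\simeq\Def_{\Ind(\cA)}$.
\end{theorem}

\begin{proof}
Let $\cC$ be any $R$-linear locally coherent Grothendieck category. The objects
of $\Fp(\cC)_S$ are coherent in the Grothendieck category $\cC_S$, generate it,
and are closed under finite sums and cokernels. So $\cC_S$ is locally coherent
and $\Fp(\cC_S)=\Fp(\cC)_S$.

If $\Fp(\cC)$ is flat, then so is $\cC$ by Lemma \ref{lem:flatgen}. The
converse holds because, given an epimorphism $M'\to A$ with $A\in\Fp(\cC)$,
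there is a map $A'\to M'$ with $A'\in\Fp(\cC)$ such that $A'\to A$ is an
epimorphism.

By Theorem \ref{thm:main}, all flat deformations of $\cD$ are locally coherent
and all those of $\Fp(\cD)$ are essentially small. Both assertions now follow
from (G4).
\end{proof}

\subsection{Lifting flat objects}
In this subsection $\cC$ is a flat Grothendieck category and $\cD=\cC_S$.

\begin{lemma}\label{lem:ext}
Let $Q,Q'\in\cC$ be flat, with reductions $G,G'$ modulo $I$. Fix $i\geq1$ and
assume that $\Ext^i_{\cD}(G,X\otimes G')=0$ for all $X\in\fmod(S)$. Then
$\Ext^i_{\cC}(Q,X\otimes Q')=0$ for all $X\in\fmod(R)$. If $i=1$, then
moreover $\cC(Q,Q')$ is a flat $R$-module and $S\otimes\cC(Q,Q')=\cD(G,G')$.
\end{lemma}

\begin{proof}
Let $F_\bullet$ be a resolution of $S$ by finite free $R$-modules and let
$E\in\cC$ be injective. As $E$ is coflat, $\Hom_R(F_\bullet,E)$ is an injective
resolution of $E[I]$. Applying $\cC(Q,-)$ gives $\cC(F_\bullet\otimes Q,E)$,
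which is exact in positive degrees. So $E[I]$ is acyclic for $\cC(Q,-)$. The
objects $E[I]$ are injective in $\cD$, every object of $\cD$ embeds in one of
them, and $\cC(Q,-)=\cD(G,-)$ on $\cD$. Hence
$\Ext^i_{\cC}(Q,D)=\Ext^i_{\cD}(G,D)$ for $D\in\cD$. The first claim follows by
filtering $X$ by the submodules $I^kX$.

If $i=1$, the functor $X\mapsto\cC(Q,X\otimes Q')$ is therefore exact. It
agrees with $X\mapsto X\otimes\cC(Q,Q')$ on finite free modules, hence on
$\fmod(R)$. This gives the remaining claims.
\end{proof}

\begin{proposition}\label{prop:lift}
Let $G\in\cD$ be flat over $S$, with $\Ext^2_{\cD}(G,X\otimes G)=0$ for all
$X\in\fmod(S)$. Then there is a flat $Q\in\cC$ with $Q/IQ\cong G$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:ext} a flat lift inherits the hypothesis. Proceeding along
\eqref{eq:chain}, we may thus assume $I^2=0$. Put $W=I\otimes G$. Lemma
\ref{lem:cover} with $M=G$ gives an epimorphism $\pi\colon P/IP\to G$ and a
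class $e\in\Ext^1_{\cC}(P/IP,W)$ with $\alpha(e)=I\otimes\pi$. Its restriction
to $K=\ker\pi$ is killed by $\alpha$, so it lies in $\Ext^1_{\cD}(K,W)$. Since
$\Ext^2_{\cD}(G,W)=0$, this restriction extends to a class
$e'\in\Ext^1_{\cD}(P/IP,W)$. Then $e-e'=\pi^*c$ for some
$c\in\Ext^1_{\cC}(G,W)$. As $I\otimes\pi$ is an epimorphism, $\alpha(c)=1_W$.

Let $Q$ be the middle term of $c$. As in Proposition \ref{prop:proj}, we find
$Q/IQ=G$ and $\Tor_1^R(S,Q)=0$. For $X=S^m/Y\in\fmod(S)$ it follows that
$\Tor_1^R(X,Q)=\ker(Y\otimes G\to G^m)=0$. Every finitely presented $R$-module
is an extension of two such modules, so $Q$ is flat.
\end{proof}

\subsection{Categories with acyclic generators}
For a small linear category $\fv$, let $\Mod(\fv)$ be the category of additive
functors from $\fv$ to abelian groups, and put
$\Pre(\fv)=\Mod(\fv^{\mathrm{op}})$. For $\fu\in\ldef_{\fv}(R)$ we have
$\Pre(\fu)_S=\Pre(\fv)$. Tensor products in $\Pre(\fu)$ are computed pointwise,
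so the representable functors are flat.

\begin{theorem}\label{thm:acyclic}
Let $v\colon\fv\to\cD$ be an $S$-linear functor with flat values, from a small
category to a Grothendieck category. Let $\leq$ be a reflexive and transitive
relation on the objects of $\fv$. Assume that:
\begin{enumerate}
\item the functor $\cD\to\Pre(\fv)$, $D\mapsto\cD(v-,D)$, is fully faithful and
its left adjoint $a$ is exact;
\item $\fv(U,V)=0$ unless $U\leq V$;
\item for $U\leq V$ the map $\fv(U,V)\to\cD(vU,vV)$ is bijective, and
$\Ext^i_{\cD}(vU,X\otimes vV)=0$ for $i=1,2$ and $X\in\fmod(S)$.
\end{enumerate}
Then $\cD$ and $\fv$ are flat, and $\ldef_{\fv}\simeq\Def_{\cD}$.
\end{theorem}

\begin{proof}
The objects $vV$ generate $\cD$ by (1), so $\cD$ is flat by Lemma
\ref{lem:flatgen}. Then $\fv$ is flat by Lemma \ref{lem:ext} with $R=S$. Every
$\cC\in\Def_{\cD}(R)$ is Grothendieck by Theorem \ref{thm:main}. By a
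\emph{lift of $v$ to $\cC$} we mean some $\fu\in\ldef_{\fv}(R)$ together with an
$R$-linear functor $u\colon\fu\to\cC$ which has flat values and whose reduction
modulo $I$ is isomorphic to $v$.

\emph{Step 1: the functor $\fu\mapsto\cC_{\fu}$.}
Let $\cS_{\fu}\subset\Pre(\fu)$ consist of the objects having a finite
filtration with factors in $\ker a$. It is a Serre subcategory which meets
$\Pre(\fv)$ in $\ker a$. Any Serre subcategory with this property consists of
the $F$ for which all $I^kF/I^{k+1}F$ lie in $\ker a$. Hence $\cS_{\fu}$ is the
only one, and it is closed under coproducts. Put
$\cC_{\fu}=\Pre(\fu)/\cS_{\fu}$.

The quotient functor and its right adjoint are $R$-linear, so they restrict to
the objects killed by $I$. By (G5) this gives
$(\cC_{\fu})_S\simeq\Pre(\fv)/\ker a\simeq\cD$. The images of the representable
functors are flat generators of $\cC_{\fu}$. So $\cC_{\fu}$ is a flat
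deformation, and the canonical functor $y_{\fu}\colon\fu\to\cC_{\fu}$ is a lift
of $v$. A strict isomorphism $\varphi\colon\fu\to\fu'$ induces an equivalence
of deformations $\cC_\varphi$ with
$\cC_\varphi\, y_{\fu}\cong y_{\fu'}\varphi$.

\emph{Step 2: every lift $u\colon\fu\to\cC$ induces an equivalence of
deformations $\cC_{\fu}\simeq\cC$.}
Let $b\colon\Pre(\fu)\to\cC$ be the colimit preserving extension of $u$, with
right adjoint $j\colon M\mapsto\cC(u-,M)$. On $\cD$ the functor $j$ is the one
in (1), so $b$ restricts to $a$.

Let $F\in\Pre(\fv)$. Write $0\to K\to P/IP\to F\to0$, with $P$ a coproduct of
representable functors on $\fu$. Both $P$ and $bP$ are flat, so the first left
derived functor satisfies $L_1b(P/IP)=\ker(I\otimes bP\to bP)=0$. Therefore
$L_1b(F)=\ker(aK\to a(P/IP))=0$. By the $I$-adic filtration $L_1b$ vanishes
everywhere, so $b$ is exact.

For an injective $E\in\cC$, both $\Hom_R(X,E)$ and
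$j\Hom_R(X,E)=\cC(X\otimes u-,E)$ are exact in $X\in\fmod(R)$. The counit
$bj\to1$ is invertible on $\Hom_R(X,E)$ when $IX=0$, by (1). By the five lemma
it is so for all $X$, and in particular on $E$. As $bj$ is left exact, the
counit is invertible on all of $\cC$. Thus $j$ is fully faithful. Finally
$\ker b=\cS_{\fu}$ by the uniqueness in Step 1, and (G5) applies.

\emph{Step 3: essential surjectivity.}
Given $\cC$, choose flat lifts $Q_V$ of the objects $vV$ by Proposition
\ref{prop:lift}. Put $\fu(U,V)=\cC(Q_U,Q_V)$ if $U\leq V$, and $\fu(U,V)=0$
otherwise. This is a category because $\leq$ is reflexive and transitive. By
Lemma \ref{lem:ext} it is flat and $S\otimes\fu=\fv$. So $V\mapsto Q_V$ is a
lift of $v$, and Step 2 applies.

\emph{Step 4: full faithfulness.}
Let $u\colon\fu\to\cC$ be any lift. By Nakayama's lemma $\fu(U,V)=0$ unless
$U\leq V$. For $U\leq V$, Lemma \ref{lem:ext} shows that the map
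$\fu(U,V)\to\cC(uU,uV)$ has flat target and is bijective modulo $I$. By
Nakayama's lemma, applied to its cokernel and then to its kernel, it is
bijective.

If $u'\colon\fu'\to\cC$ is a second lift, the identity of $vV$ lifts by Lemma
\ref{lem:ext} to maps $uV\to u'V$ and $u'V\to uV$. Their compositions are
congruent to $1$ modulo $I$, so they are isomorphisms. Conjugation by the maps
$uV\to u'V$ defines a strict isomorphism $\varphi\colon\fu\to\fu'$ with
$u'\varphi\cong u$.

Now let $\Phi\colon\cC_{\fu}\to\cC_{\fu'}$ be an equivalence of deformations.
Comparing the lifts $\Phi y_{\fu}$ and $y_{\fu'}$, we find $\varphi$ with
$\Phi y_{\fu}\cong\cC_\varphi\, y_{\fu}$. A colimit preserving functor on
$\Pre(\fu)$, and hence one on $\cC_{\fu}$, is determined by its restriction to
$\fu$. So $\Phi\cong\cC_\varphi$. Lastly, $\cC_\varphi\cong\cC_\psi$ implies
$y_{\fu'}\varphi\cong y_{\fu'}\psi$. Since $y_{\fu'}$ is faithful and bijective
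on endomorphism rings, this gives $\varphi\cong\psi$.
\end{proof}

If $\fv$ is a full generating subcategory of $\cD$, then (1) holds by the
Gabriel--Popescu theorem \cite[X.4.1]{St}, and one may take $U\leq V$ for all
$U,V$. Only flatness of the generators and the vanishing in (3) remain as
hypotheses.

\subsection{Modules, injectives and ringed spaces}

\begin{corollary}\label{cor:mod}
For an essentially small flat $S$-linear category $\fb$, the functor
$\fa\mapsto\Mod(\fa)$ gives an equivalence
$\ldef_{\fb}\simeq\Def_{\Mod(\fb)}$.
\end{corollary}

\begin{proof}
We may take $\fb$ small. Apply Theorem \ref{thm:acyclic} to the Yoneda
embedding $\fb^{\mathrm{op}}\to\Mod(\fb)$, whose values are flat and
projective. Here $\ker a=0$.
\end{proof}

\begin{corollary}
For a flat $S$-linear abelian category $\cD$ with enough injectives we have
$\Def_{\cD}\simeq\ldef_{\Inj(\cD)}$, where $\Inj(\cD)$ is the full subcategory
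of injectives.
\end{corollary}

\begin{proof}
Put $\fb=\Inj(\cD)$ and work in a universe in which $\cD$ is small. For
$E,E'\in\fb$ the functor $X\mapsto\cD(\Hom_S(X,E),E')$ is exact on $\fmod(S)$,
hence equal to $X\mapsto X\otimes\cD(E,E')$. So $\fb$ is flat.

An injective copresentation $0\to D\to E^0\to E^1$ gives a presentation
\[
\fb(E^1,-)\to\fb(E^0,-)\to\cD(D,-)|_{\fb}\to0,
\]
and every finitely presented functor arises in this way. By Yoneda's lemma we
get $\cD^{\mathrm{op}}\simeq\Fp(\Mod(\fb))$, so $\Mod(\fb)$ is locally coherent.
Now self-duality of flatness, Theorem \ref{thm:ind} and Corollary
\ref{cor:mod} give
$\Def_{\cD}\simeq\Def_{\cD^{\mathrm{op}}}\simeq\Def_{\Mod(\fb)}\simeq\ldef_{\fb}$.
\end{proof}

\begin{corollary}
Let $\cO$ be a sheaf of flat $S$-algebras on a topological space. Let $\cB$ be
a basis such that $H^i(U,X\otimes\cO|_U)=0$ for $U\in\cB$, $X\in\fmod(S)$ and
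$i=1,2$. Write $\Mod(\cO)$ for the category of sheaves of $\cO$-modules and
$\PMod(\cO_{\cB})$ for that of presheaves of $\cO$-modules on $\cB$. Then
\[
\Def_{\Mod(\cO)}\simeq\Def_{\PMod(\cO_{\cB})}.
\]
\end{corollary}

\begin{proof}
For $U\in\cB$ let $vU$ be the extension by zero of $\cO|_U$. It is flat, and
$\Hom(vU,-)=\Gamma(U,-)$. Order $\cB$ by inclusion. Put
$\fv(U,V)=\Hom(vU,vV)=\cO(U)$ for $U\subset V$, and $\fv(U,V)=0$ otherwise.
Then $\Pre(\fv)=\PMod(\cO_{\cB})$. The functor in Theorem
\ref{thm:acyclic}(1) is restriction to $\cB$. It is fully faithful, and its
left adjoint is sheafification, which is exact. For $U\subset V$ we have
$\Ext^i(vU,X\otimes vV)=H^i(U,X\otimes\cO|_U)$. By Theorem \ref{thm:acyclic}
and Corollary \ref{cor:mod}, both sides are equivalent to $\ldef_{\fv}$.
\end{proof}

\end{document}
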